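\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathrm{Pr}}
\newcommand{\pjs}{p_{\mathrm{JS}}}
\newcommand{\one}{\mathbf{1}}

\title{Exact $p$-Values and Minimax Optimal Tests at Every Level for the Composite Null Hypothesis in Mediation Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Testing for an indirect effect often reduces to testing whether a product of normal means is zero. For two independent factors, a nonrandomized minimax optimal test is known when the level is the reciprocal of an integer. These tests are not nested, so they do not define a $p$-value. We show that adding the binary digits of the individual $p$-values modulo two gives a $p$-value that is exactly uniform at every point of the null hypothesis. Its tests are strictly unbiased, hence minimax optimal, at every level and for any number of independent factors. It is admissible, and it is at most twice the joint significance $p$-value, where the factor two is best possible. For an arbitrary known covariance matrix, we prove that a nonrandomized, exact and strictly unbiased $p$-value still exists. Finally, we show that an unbiased test can be at least as powerful as the joint significance test if and only if the factors are uncorrelated and the level is at most one half.
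\end{abstract}

\section{\centering INTRODUCTION}

An exposure may act on an outcome through one or more intermediate variables. In linear models, the effect carried along such a pathway is a product of regression coefficients, and it vanishes as soon as one of them does. The null hypothesis of no mediation is therefore a union of hyperplanes, and standard tests lose most of their power near the points where the hyperplanes meet. With two coefficients, for example, the level $\alpha$ joint significance test rejects with probability $\alpha^2$ at the origin. In this article, we remove this conservativeness exactly, at all levels simultaneously.

\citet{MC}, \citet{vGvG} and \citet{HvGvG} each obtained a similar test for two independent estimators when $1/\alpha$ is an integer, and Miles and Chambaz identified it as minimax optimal. Its rejection region is a staircase of squares, with antecedents in \citet{Lehmann}, \citet{NS} and \citet{Berger}. Among regions with a monotone boundary, there is no similar test at any other level \citep[Theorem~2]{vGvG}. \citet{HvGvG} emphasized that the staircase regions are not nested in $\alpha$. They proposed a nested family instead, and proved that it slightly exceeds its nominal size. Other work reduces conservativeness by pooling information across many hypotheses, most recently \citet{LiuLin}. Our guarantees concern a single hypothesis.

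The closest work to ours is \citet{MC}. When $1/\alpha$ is not an integer, they give a valid but biased test, and leave open whether a nonrandomized similar test exists. When it is an integer, they use Latin squares to build similar tests for three factors, and conjecture an extension to more. They also propose a $p$-value and conjecture that it is valid. Their main results assume a diagonal covariance matrix.

We construct an explicit $p$-value whose tests are similar and minimax optimal at every level and for any number of independent factors. It can be viewed as a continuous version of their Latin square construction, and for two factors it reproduces the staircase test at the levels $1/2,1/4,1/8,\ldots$. We then remove the independence assumption by a nonconstructive argument. Ideally, such tests would also dominate the joint significance test. We determine exactly when an unbiased test can do so, and a related argument disproves the conjecture about their $p$-value.

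Section~\ref{sec:prelim} sets out the problem. Section~\ref{sec:nim} presents the new $p$-value and its optimality properties. Section~\ref{sec:js} makes the comparison with the joint significance test, and Section~\ref{sec:corr} treats correlated estimators. Section~\ref{sec:disc} discusses interpretation and limitations. Proofs are collected in the Appendix.

\section{\centering PRELIMINARIES}\label{sec:prelim}

We work in the Gaussian limit experiment for a vector of Wald statistics. Let $\ell\ge2$ and $Z\sim\mathcal N(\delta,\Sigma)$, where $\delta\in\R^\ell$ is unknown and $\Sigma$ is a known positive definite matrix with unit diagonal. We test
\[
H_0:\ \prod_{j=1}^\ell\delta_j=0\qquad\text{against}\qquad H_1:\ \prod_{j=1}^\ell\delta_j\ne0 .
\]
The usual single-mediator model corresponds to $\ell=2$ and $\Sigma=I$.

A test is a Borel function $\varphi:\R^\ell\to[0,1]$, with power $\beta_\varphi(\delta)=E_\delta\varphi(Z)$. Tests that agree almost everywhere are identified. A test is \emph{nonrandomized} if it takes only the values $0$ and $1$. For $\alpha\in(0,1)$, it has \emph{level} $\alpha$ if $\beta_\varphi\le\alpha$ on $H_0$, and it is \emph{similar} if $\beta_\varphi=\alpha$ on $H_0$. A level $\alpha$ test is \emph{unbiased} if $\beta_\varphi\ge\alpha$ on $H_1$, and \emph{strictly unbiased} if $\beta_\varphi>\alpha$ on $H_1$. One test \emph{dominates} another if its power is at least as large throughout $H_1$. A level $\alpha$ test is \emph{admissible} if no level $\alpha$ test dominates it with strict inequality somewhere on $H_1$.

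Power functions are continuous and $H_1$ is dense. Hence unbiased tests are similar, and every level $\alpha$ test has $\inf_{H_1}\beta_\varphi\le\alpha$. The \emph{minimax optimal} tests, which maximize this infimum, are thus exactly the unbiased ones. They include the trivial test $\varphi\equiv\alpha$, so we also ask for good power when the signal is strong.

Let $c_\alpha=\Phi^{-1}(1-\alpha/2)$, and let $\pi_\alpha(t)=\Phi(t-c_\alpha)+\Phi(-t-c_\alpha)$ be the power of the two-sided $z$-test. Every unbiased test satisfies
\begin{equation}\label{eq:envelope}
\beta_\varphi(\delta)\le\pi_\alpha\bigl(\min_j|\delta_j|\bigr);
\end{equation}
see Lemma~\ref{lem:basic}. Write $m(\delta)$ for the second smallest of $|\delta_1|,\ldots,|\delta_\ell|$. We call a test \emph{efficient} if the difference between the two sides of \eqref{eq:envelope} tends to zero along every sequence with $m(\delta)\to\infty$. In particular, the power of an efficient test tends to one as $\min_j|\delta_j|\to\infty$.

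A $p$-value is a $[0,1]$-valued statistic $Q$, which may use auxiliary randomization. Its tests are $\varphi_\alpha(z)=\PP(Q\le\alpha\mid Z=z)$. We call $Q$ \emph{valid} if each $\varphi_\alpha$ has level $\alpha$, and \emph{exact} if $Q$ is uniform on $[0,1]$ at every point of $H_0$. We call it unbiased, strictly unbiased or efficient if $\varphi_\alpha$ has that property for all $\alpha\in(0,1)$. The individual $p$-values and the joint significance $p$-value are
\[
U_j=2\{1-\Phi(|Z_j|)\},\qquad \pjs=\max_jU_j .
\]

For $\ell=2$, the test of \citet{MC} rejects at level $\alpha$ when $U_1$ and $U_2$ fall in the same one of the intervals
\begin{equation}\label{eq:stair}
(0,\alpha),\ (\alpha,2\alpha),\ \ldots,\ (\lfloor1/\alpha\rfloor\alpha,1).
\end{equation}
It is similar only when the last interval is empty, that is, when $1/\alpha$ is an integer.

\section{\centering MINIMAX OPTIMAL TESTS AT EVERY LEVEL}\label{sec:nim}

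\subsection{The Nim-Sum $p$-Value}

Write $u=\sum_{k\ge1}b_k(u)2^{-k}$ for the binary expansion of $u\in[0,1]$. We use the terminating expansion when there is a choice, and $1=0.111\ldots$. The \emph{nim-sum} is binary addition without carrying:
\[
u_1\oplus\cdots\oplus u_\ell=\sum_{k\ge1}2^{-k}\Bigl\{\sum_{j=1}^\ell b_k(u_j)\bmod2\Bigr\}.
\]
We use the same symbol for the corresponding operation on nonnegative integers. Our $p$-value is
\begin{equation}\label{eq:P}
P=U_1\oplus\cdots\oplus U_\ell .
\end{equation}
It is easy to compute. Let $d_n(u)$ be the integer spelled by the first $n$ digits of $u$, and let $L_n=d_n(U_1)\oplus\cdots\oplus d_n(U_\ell)$. Then
\begin{equation}\label{eq:sandwich}
2^{-n}L_n\le P\le2^{-n}(L_n+1).
\end{equation}
For instance, $U_1=0.11$ and $U_2=0.09$ give $L_8=28\oplus23=11$, so $0.042<P<0.047$.

\begin{theorem}\label{thm:main}
Let $\Sigma=I$ and $\ell\ge2$.
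\begin{enumerate}
\item[(a)] $P$ is uniform on $[0,1]$ for every $\delta\in H_0$.
\item[(b)] $\PP_\delta(P\le\alpha)>\alpha$ for every $\delta\in H_1$ and $\alpha\in(0,1)$. This probability is concave in $\alpha$ and nondecreasing in each $|\delta_j|$.
\item[(c)] $P\le2\pjs$, and $|P-U_j|\le\sum_{i\ne j}U_i$ for every $j$. Moreover, $P$ is efficient.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:minimax}
Let $\Sigma=I$. For every $\ell\ge2$ and every $\alpha\in(0,1)$, the region $\{P\le\alpha\}$ defines a nonrandomized, similar and minimax optimal test. These regions are nested in $\alpha$ and invariant under sign changes and permutations of the coordinates.
\end{corollary}

Part (a) holds because the digits of a uniform $U_j$ are fair coin flips, which mask the digits of the other $p$-values. Ordinary addition modulo one would also give uniformity. Part (b) uses a more special fact: convolution with respect to $\oplus$ preserves monotonicity (Lemma~\ref{lem:conv}).

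When $\ell=2$ and $\alpha=2^{-n}$, the test rejects when $U_1$ and $U_2$ share their first $n$ digits, so it is the test \eqref{eq:stair}. The nonexistence theorem of \citet{vGvG} is not contradicted, since our regions need not have a monotone boundary at other levels.

\subsection{Optimality Among $p$-Values}

Minimax optimality does not single out one procedure. The next result does, if the levels are examined in the order $1/2$, then the multiples of $1/4$, then the multiples of $1/8$, and so on.

\begin{theorem}\label{thm:opt}
Let $\Sigma=I$, and let $Q$ be an unbiased $p$-value, possibly randomized, that is not almost surely equal to $P$. Then there is a smallest $n\ge1$ such that the tests of $P$ and $Q$ differ at some multiple of $2^{-n}$. At every multiple $\alpha$ of $2^{-n}$ where they differ,
\[
\PP_\delta(Q\le\alpha)<\PP_\delta(P\le\alpha)\qquad\text{for all }\delta\in H_1 .
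\]
In particular, $P$ is admissible as a $p$-value: a valid $p$-value whose tests dominate those of $P$ at all levels equals $P$ almost surely.
\end{theorem}

Thus, where an unbiased competitor first departs from $P$, it loses power against every alternative at once. No prior distribution or choice of direction is involved.

\subsection{Asymptotic Validity}

The discontinuities of $P$ do not obstruct the passage to the limit. Let $Z^{(N)}$ be a vector of statistics from a sample of size $N$ in a model with parameter $\vartheta$. Suppose that, for some vectors $\delta_N(\vartheta)$ and for $\Sigma=I$,
\[
\sup_\vartheta\bigl|\PP_\vartheta(Z^{(N)}\in B)-\PP_{\delta_N(\vartheta)}(Z\in B)\bigr|\to0
\]
for each fixed product of intervals $B$. Then the same holds for $B=\{P\le\alpha\}$. Indeed, with $i=\lfloor2^n\alpha\rfloor$, this region lies between $\{L_n\le i-1\}$ and $\{L_n\le i\}$, which are finite disjoint unions of such products. The mass function of $L_n$ is nonincreasing by Lemma~\ref{lem:conv}, so their Gaussian probabilities differ by at most $1/(i+1)$ for every $\delta$. It remains to let $n\to\infty$.

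\section{\centering COMPARISON WITH THE JOINT SIGNIFICANCE TEST}\label{sec:js}

\subsection{Calibration to a Chosen Level}

At the levels $2^{-n}$, the rejection region of $P$ contains that of the joint significance test. The construction can be adjusted so that this happens at any chosen level $\alpha_0\le1/2$, such as $0.05$. Define
\[
V_j=\begin{cases}U_j/\alpha_0,&U_j\le\alpha_0,\\ (U_j-\alpha_0)/(1-\alpha_0),&U_j>\alpha_0,\end{cases}
\qquad
w=\alpha_0+(1-\alpha_0)\Bigl(\frac{-\alpha_0}{1-\alpha_0}\Bigr)^{\#\{j:\,U_j>\alpha_0\}} .
\]
The same alternating powers appear in the type 1 error estimator of \citet{LiuLin}. With $W=V_1\oplus\cdots\oplus V_\ell$, set
\[
P_{\alpha_0}=\begin{cases}\alpha_0W/w,&W<w,\\ \alpha_0,&W=w,\\ \alpha_0+(1-\alpha_0)(W-w)/(1-w),&W>w.\end{cases}
\]

\begin{theorem}\label{thm:cal}
Let $\Sigma=I$, $\ell\ge2$ and $0<\alpha_0\le1/2$. Then $P_{\alpha_0}$ is exact, strictly unbiased and efficient. At each level $\alpha_02^{-n}$, $n\ge0$, its rejection region contains that of the joint significance test up to a null set, and its power is strictly larger everywhere.
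\end{theorem}

\subsection{Limits to Domination}

None of the restrictions met so far can be relaxed.

\begin{theorem}\label{thm:imposs}
Let $\ell\ge2$.
\begin{enumerate}
\item[(a)] Let $\alpha\in(0,1)$. An unbiased level $\alpha$ test dominating the level $\alpha$ joint significance test exists if and only if $\Sigma=I$ and $\alpha\le1/2$.
\item[(b)] Let $\Sigma=I$. If an exact $p$-value dominates the joint significance test at two levels $0<\alpha<\alpha'<1$, then $\alpha'\ge2\alpha$.
\item[(c)] Let $\Sigma=I$. If an exact $p$-value is almost surely at most $C\pjs$, then $C\ge2$.
\end{enumerate}
Randomization is allowed in all three statements.
\end{theorem}

By part (b), the levels at which $P$ dominates the joint significance test are as closely spaced as possible. By part (c), the constant in Theorem~\ref{thm:main}(c) is optimal.

The proof of part (b) also settles the conjecture of \citet{MC} on their $p$-value. That statistic, denoted $\hat p$, is the Lebesgue measure of the set of levels at which the test \eqref{eq:stair} does not reject.

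\begin{proposition}\label{prop:phat}
Let $\ell=2$ and $\Sigma=I$. For every $\alpha\in(0,1)$ there is a $\delta\in H_0$ with $\PP_\delta(\hat p\le\alpha)>\alpha$.
\end{proposition}

The mechanism is that of \citet[Theorem~2]{HvGvG}, who showed that attaching a certain rectangle to the joint significance region inflates the size when one mean is large. We do not quantify the excess for $\hat p$, and it may be small.

\section{\centering CORRELATED ESTIMATORS}\label{sec:corr}

Correlation cannot be removed by whitening, since this moves the hyperplanes that make up $H_0$. Theorem~\ref{thm:imposs}(a) shows that it also changes what can be achieved. Nevertheless, exactness, strict unbiasedness and efficiency remain attainable without randomization.

\begin{theorem}\label{thm:corr}
Let $\ell\ge2$ and let $\Sigma$ be arbitrary.
\begin{enumerate}
\item[(a)] There is a nonrandomized $p$-value that is exact, strictly unbiased and efficient. In particular, its tests are minimax optimal at every level.
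\item[(b)] For each $\alpha\in(0,1)$, every admissible level $\alpha$ test is nonrandomized, and there is an admissible level $\alpha$ test that is strictly unbiased and efficient. If $\Sigma=I$ and $\alpha\le1/2$, it can be chosen to dominate the joint significance test.
\end{enumerate}
\end{theorem}

The proof has two steps. We first add Gaussian noise to make the coordinates independent, and apply \eqref{eq:P}. To keep efficiency, a small part of the information in $Z$ is used to decide which coordinate should receive almost no noise. This relies on splitting a Gaussian observation into independent pieces, as in \citet{RY}.

We then show that randomization can always be exchanged for power without changing any null rejection probability. The perturbation used is a finite-difference analogue of the differential operator method of \citet{Wijsman} for similar tests. We take second differences so that its effect on power has a fixed sign. Its use resembles the extreme point argument of \citet{KM} in optimal transport.

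\section{\centering DISCUSSION}\label{sec:disc}

Nonrandomized minimax optimal tests of a product of normal means exist at every level, in every dimension and for every known covariance matrix, and they can be chosen to be nested. Table~\ref{tab} compares the procedures considered here.

\begin{table}[h]
\centering
\caption{Properties of the procedures in the Gaussian limit experiment}\label{tab}
\medskip
\begin{tabular}{lcccc}
\hline\hline
Procedure & Setting & Valid & Minimax optimal & Nested\\
\hline
Joint significance & any $\ell$, $\Sigma$ & yes & no & yes\\
Staircase \eqref{eq:stair} & $\ell=2$, $\Sigma=I$ & yes & if $1/\alpha$ is an integer & no\\
$\hat p$ & $\ell=2$, $\Sigma=I$ & no & no & yes\\
$P$ and $P_{\alpha_0}$ & any $\ell$, $\Sigma=I$ & yes & all $\alpha$ & yes\\
Theorem~\ref{thm:corr}(a) & any $\ell$, $\Sigma$ & yes & all $\alpha$ & yes\\
\hline
\end{tabular}
\end{table}

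For large-scale testing, $P$ can be passed directly to the Bonferroni procedure or, for independent hypotheses, to the Benjamini--Hochberg procedure. No null proportions need to be estimated. Since $P\le2\pjs$, either procedure at level $q$ makes every discovery that it would make with $\pjs$ at level $q/2$.

These gains carry the interpretive cost described by \citet{PW}. When $\ell=2$, $P$ is small whenever $U_1$ and $U_2$ share many leading digits, even if both are large. Behavior of this kind cannot be avoided entirely, because no similar test has a rejection region bounded away from $H_0$ \citep[Theorem~3]{MC}. Thus $P$ calibrates error rates exactly but is not a monotone measure of evidence, and we suggest reporting $\pjs$ alongside it.

Two limitations remain. Theorem~\ref{thm:opt} concerns the whole family of tests, and we do not claim that $\{P\le\alpha\}$ is admissible at each separate level. Theorem~\ref{thm:corr} is an existence result for known $\Sigma$. It gives no closed form and does not justify substituting an estimated correlation matrix.

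\begin{thebibliography}{99}
\bibitem[Berger(1989)]{Berger} Berger, R. L. (1989). Uniformly more powerful tests for hypotheses concerning linear inequalities and normal means. \emph{J. Amer. Statist. Assoc.}, 84, 192--199.
\bibitem[Hillier et~al.(2024)]{HvGvG} Hillier, G., van Garderen, K. J., and van Giersbergen, N. (2024). Improved tests for mediation. arXiv:2403.02144.
\bibitem[Huczynska et~al.(2026)]{HRY} Huczynska, S., Rakhmonov, F., and Yip, C. H. (2026). Majorization and additive tuples in $\mathbb Z_2^n$. arXiv:2609.07855.
\bibitem[Korman and McCann(2013)]{KM} Korman, J. and McCann, R. J. (2013). Insights into capacity-constrained optimal transport. \emph{Proc. Natl. Acad. Sci. USA}, 110, 10064--10067.
\bibitem[Lehmann(1952)]{Lehmann} Lehmann, E. L. (1952). Testing multiparameter hypotheses. \emph{Ann. Math. Statist.}, 23, 541--552.
\bibitem[Lehmann and Romano(2005)]{LR} Lehmann, E. L. and Romano, J. P. (2005). \emph{Testing Statistical Hypotheses}, 3rd ed. Springer.
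\bibitem[Liu and Lin(2026)]{LiuLin} Liu, Y. and Lin, X. (2026). A nearly minimax optimal method for testing a large number of composite null hypotheses. arXiv:2612.05211.
\bibitem[Miles and Chambaz(2021)]{MC} Miles, C. H. and Chambaz, A. (2021). Optimal tests of the composite null hypothesis arising in mediation analysis. arXiv:2107.07575, revised version.
\bibitem[Nomakuchi and Sakata(1987)]{NS} Nomakuchi, K. and Sakata, T. (1987). A note on testing two-dimensional normal mean. \emph{Ann. Inst. Statist. Math.}, 39, 489--495.
\bibitem[Perlman and Wu(1999)]{PW} Perlman, M. D. and Wu, L. (1999). The emperor's new tests. \emph{Statist. Sci.}, 14, 355--369.
\bibitem[Rasines and Young(2023)]{RY} Rasines, D. G. and Young, G. A. (2023). Splitting strategies for post-selection inference. \emph{Biometrika}, 110, 597--614.
\bibitem[van Garderen and van Giersbergen(2021)]{vGvG} van Garderen, K. J. and van Giersbergen, N. (2021). A nearly similar powerful test for mediation. arXiv:2012.11342.
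\bibitem[Wijsman(1958)]{Wijsman} Wijsman, R. A. (1958). Incomplete sufficient statistics and similar tests. \emph{Ann. Math. Statist.}, 29, 1028--1045.
\end{thebibliography}

\appendix
\section{Proofs}

Let $\gamma$ be the standard normal density and $e_j$ the $j$th coordinate vector. When a level $\alpha$ is fixed, we write $c=c_\alpha$ and $A_j=\one\{|Z_j|>c\}$. For $\theta\ne0$ and $t>0$, put
\[
k_{\theta,t}(y)=e^{\theta y}-\cosh(\theta t)-\frac yt\sinh(\theta t).
\]
This function is strictly convex and vanishes at $\pm t$. So it has the sign of $|y|-t$, and both zeros are simple. Note also that an inequality between power functions on $H_1$ extends to all of $\R^\ell$ by continuity.

\subsection{Three Lemmas}

The first lemma is classical in substance \citep[Chapter~4]{LR}.

\begin{lemma}\label{lem:basic}
(a) If $\varphi$ is unbiased at level $\alpha$, $\delta_j=0$ and $\theta\ne0$, then
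\begin{equation}\label{eq:identity}
e^{\theta^2/2}\{\pi_\alpha(\theta)-\beta_\varphi(\delta+\theta\Sigma e_j)\}=E_\delta\bigl\{|A_j-\varphi|\,|k_{\theta,c}(Z_j)|\bigr\}.
\end{equation}
Consequently \eqref{eq:envelope} holds.

(b) Let $\Sigma=I$. If $\varphi$ is similar at level $\alpha$, then $\int\varphi(z)\gamma(z_j)\,dz_j=\alpha$ for almost all values of the other coordinates. If $\varphi$ is unbiased, then also $\int\varphi(z)z_j\gamma(z_j)\,dz_j=0$ for almost all such values.
\end{lemma}

\begin{proof}
Let $\delta_j=0$. The likelihood ratio of $\delta+\theta\Sigma e_j$ to $\delta$ is $\exp(\theta Z_j-\theta^2/2)$. The power of an unbiased test along this line is smooth and attains its minimum $\alpha$ at $\theta=0$. Hence $E_\delta\varphi=\alpha$ and $E_\delta(\varphi Z_j)=0$. The same equations hold for $A_j$.

The left side of \eqref{eq:identity} is $E_\delta\{(A_j-\varphi)e^{\theta Z_j}\}$, and by these equations we may replace $e^{\theta Z_j}$ with $k_{\theta,c}(Z_j)$. The product $(A_j-\varphi)k_{\theta,c}(Z_j)$ is nonnegative, which gives \eqref{eq:identity}. For each $j$, any $\delta'\in H_1$ has the form $\delta+\theta\Sigma e_j$ with $\delta_j=0$ and $\theta=\delta'_j$. This gives \eqref{eq:envelope}.

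For (b), the equation $E_\delta\varphi=\alpha$, and for unbiased tests the equation $E_\delta(\varphi Z_j)=0$, holds for all values of $(\delta_i)_{i\ne j}$. The claim follows from completeness of the normal location family.
\end{proof}

For real functions on $\{0,\ldots,2^n-1\}$, let $(f*g)(a)=\sum_bf(b)g(a\oplus b)$. The next lemma is equivalent, by linearity, to the monotonicity of representation functions of initial segments of $\mathbb Z_2^n$ proved by \citet{HRY}. We include a short proof.

\begin{lemma}\label{lem:conv}
If $f$ and $g$ are nonincreasing, then so is $f*g$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $f_0,f_1$ be the first and second halves of $f$, viewed as functions on $\{0,\ldots,2^{n-1}-1\}$, and define $g_0,g_1$ likewise. The first and second halves of $f*g$ are
\[
f_0*g_0+f_1*g_1\qquad\text{and}\qquad f_0*g_1+f_1*g_0 .
\]
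Each is nonincreasing by induction. Adding a constant to $f$ or $g$ only adds a constant to $f*g$, so we may assume that $f_0\ge0\ge f_1$ and $g_0\ge0\ge g_1$. The first half of $f*g$ is then nonnegative and the second half is nonpositive.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $V_1,\ldots,V_\ell$ be independent with nonincreasing densities on $(0,1)$, and let $F$ be the distribution function of their nim-sum. Then $F$ is continuous and concave on $[0,1]$, so $F(s)\ge s$. If some $V_j$ is uniform, then $F(s)=s$. If all the densities are strictly decreasing, then $F(s)>s$ for $0<s<1$.
\end{lemma}

\begin{proof}
Let $f_j$ be the mass function of $d_n(V_j)$, which is nonincreasing. The mass function of $d_n(V_1)\oplus\cdots\oplus d_n(V_\ell)$ is $f_1*\cdots*f_\ell$. It is constant if one $f_j$ is constant, so the uniform case follows from \eqref{eq:sandwich} as $n\to\infty$.

In general, the law of $(V_1,\ldots,V_\ell)$ is absolutely continuous with respect to the uniform law, so the nim-sum has no atoms. The increments of $F$ on the grid of mesh $2^{-n}$ are therefore given by $f_1*\cdots*f_\ell$. They are nonincreasing by Lemma~\ref{lem:conv}. Since this holds for every $n$, $F$ is concave. Finally,
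\[
2F(1/2)-1=\prod_j\{2\PP(V_j<1/2)-1\}.
\]
This is positive if all the densities are strictly decreasing, and concavity then gives $F(s)>s$ on $(0,1)$.
\end{proof}

\subsection{Independent Estimators}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:minimax}]
The density of $U_j$ is $u\mapsto e^{-\delta_j^2/2}\cosh(\delta_jc_u)$. It is constant if $\delta_j=0$ and strictly decreasing otherwise. Lemma~\ref{lem:sum} gives (a), and all of (b) except monotonicity in $|\delta_j|$.

For monotonicity, let $\alpha=i/2^n$ and let $f_j$ be the mass function of $d_n(U_j)$. Then $\PP_\delta(P\le\alpha)=E_\delta G\{d_n(U_1)\}$, where $G=\one_{\{0,\ldots,i-1\}}*f_2*\cdots*f_\ell$ is nonincreasing by Lemma~\ref{lem:conv}. As $U_1$ decreases stochastically in $|\delta_1|$, the power is nondecreasing in $|\delta_1|$. Symmetry and continuity in $\alpha$ give the general case.

For (c), if $2^{-n-1}\le\pjs<2^{-n}$, then the first $n$ digits of every $U_j$ vanish, so $P\le2^{-n}\le2\pjs$. The case $\pjs=1$ is trivial. The parity of $\sum_ib_k(U_i)$ differs from $b_k(U_j)$ by at most $\sum_{i\ne j}b_k(U_i)$. Multiplying by $2^{-k}$ and summing gives the second inequality.

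For efficiency, suppose that $|\delta_1|$ is the smallest absolute mean. A nonincreasing density is at most $1/u$ at $u$. Hence, for $0<\varepsilon<\alpha$,
\begin{equation}\label{eq:eff}
|\PP_\delta(P\le\alpha)-\pi_\alpha(|\delta_1|)|\le\PP_\delta(|P-U_1|>\varepsilon)+\frac{2\varepsilon}{\alpha-\varepsilon}.
\end{equation}
As $m(\delta)\to\infty$, we have $\sum_{i\ne1}U_i\to0$ in probability, so the first term on the right vanishes. Now let $\varepsilon\to0$.

The corollary follows because unbiased tests are minimax optimal and $P$ is a symmetric function of $|Z_1|,\ldots,|Z_\ell|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Let $\varphi_\alpha$ be the tests of $Q$. They agree with those of $P$ at $\alpha=0$ and $\alpha=1$. If they agreed at all dyadic levels, we would have $Q=P$ almost surely. So the integer $n$ exists.

Let $\alpha$ be a multiple of $2^{-n}$ at which $g=\one\{P\le\alpha\}-\varphi_\alpha$ is not almost everywhere zero. By minimality of $n$, we have $\alpha=(2i+1)2^{-n}$ for some $i$, and the tests agree at $\alpha\pm2^{-n}$. Since both families are nondecreasing in the level, $g$ vanishes almost everywhere outside $S=\{L_{n-1}=i\}$.

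The set $S$ is the disjoint union of the cells
\[
B=\{z:\ d_{n-1}(U_j)=i_j\text{ for all }j\},\qquad i_1\oplus\cdots\oplus i_\ell=i .
\]
Any $\ell-1$ of the indices determine the remaining one. So a line parallel to a coordinate axis meets only one of these cells. Applying Lemma~\ref{lem:basic}(b) to both tests, we get, for each cell $B\subset S$ and each $j$,
\begin{equation}\label{eq:lines}
\int g\one_B\,\gamma(z_j)\,dz_j=\int g\one_B\,z_j\gamma(z_j)\,dz_j=0\quad\text{almost everywhere}.
\end{equation}

Fix $\delta\in H_1$ and such a cell. Let $t_j>0$ be the value of $|z_j|$ at which $U_j=(2i_j+1)2^{-n}$. By \eqref{eq:lines} and Fubini's theorem, we may subtract a linear function from each exponential in turn:
\[
e^{\|\delta\|^2/2}E_\delta(g\one_B)=E_0\Bigl(g\one_B\prod_je^{\delta_jZ_j}\Bigr)=E_0\Bigl\{g\one_B\prod_jk_{\delta_j,t_j}(Z_j)\Bigr\}.
\]
Almost everywhere on $B$, the factor $k_{\delta_j,t_j}(z_j)$ has sign $(-1)^{b_n(U_j)}$. Hence the product is positive where $P<\alpha$, and there $g\ge0$. It is negative where $P>\alpha$, and there $g\le0$. So $E_\delta(g\one_B)\ge0$, with equality only if $g=0$ almost everywhere on $B$. Summing over the cells gives $E_\delta g>0$.

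For the last assertion, a valid $p$-value that dominates $P$ at all levels is unbiased, so the first assertion applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cal}]
If no $U_j$ exceeds $\alpha_0$, then $w=1$. Otherwise $|w-\alpha_0|\le\alpha_0$, because $\alpha_0/(1-\alpha_0)\le1$. So $0\le w\le1$. By independence,
\[
E_\delta w=\alpha_0+(1-\alpha_0)\prod_j\frac{\pi_{\alpha_0}(\delta_j)-\alpha_0}{1-\alpha_0},
\]
which equals $\alpha_0$ on $H_0$ and exceeds $\alpha_0$ on $H_1$.

For $0<\alpha<1$, the event $\{P_{\alpha_0}\le\alpha\}$ coincides almost surely with $\{W\le s_\alpha(w)\}$, where
\[
s_\alpha(x)=\begin{cases}x\alpha/\alpha_0,&\alpha\le\alpha_0,\\ x+(1-x)(\alpha-\alpha_0)/(1-\alpha_0),&\alpha>\alpha_0.\end{cases}
\]
The map $s_\alpha:[0,1]\to[0,1]$ is affine and strictly increasing, and $s_\alpha(\alpha_0)=\alpha$. Condition on the set $\{j:U_j>\alpha_0\}$. Then $w$ is constant, the $V_j$ are independent with nonincreasing densities, and $V_j$ is uniform if $\delta_j=0$. By Lemma~\ref{lem:sum},
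\[
\PP_\delta(P_{\alpha_0}\le\alpha)\ge E_\delta s_\alpha(w)=s_\alpha(E_\delta w),
\]
with equality on $H_0$. This proves exactness and strict unbiasedness.

Suppose that $U_i\le\alpha_0$ for all $i\ne1$. Then $w=\one\{U_1\le\alpha_0\}$, and so
\[
|P_{\alpha_0}-U_1|\le|W-V_1|\le\sum_{i\ne1}U_i/\alpha_0 .
\]
Efficiency follows as in \eqref{eq:eff}.

Finally, let $\alpha=\alpha_02^{-n}$. If $\pjs<\alpha$, then $w=1$ and $W\le2^{-n}$, so $P_{\alpha_0}\le\alpha$. The two rejection regions have probabilities $\alpha$ and $\alpha^\ell$ at $\delta=0$. Their difference therefore has positive Lebesgue measure, and hence positive probability under every $\delta$.
\end{proof}

\subsection{Limits to Domination}

The next lemma extends \citet[Theorem~2]{HvGvG} from enlargements of the joint significance region to arbitrary dominating tests.

\begin{lemma}\label{lem:rigid}
Let $\ell=2$ and $\Sigma=I$. If a level $\alpha$ test $\varphi$ dominates the joint significance test, then $\varphi=A_1A_2$ almost everywhere on $\{\min(U_1,U_2)<\alpha\}$.
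\end{lemma}

\begin{proof}
Domination at $(\mu,1)$ and $(\mu,-1)$ gives
\[
E_{(\mu,0)}\{(A_2-\varphi)\cosh Z_2\}\le e^{1/2}\,\PP_{(\mu,0)}(|Z_1|\le c).
\]
The level condition gives $E_{(\mu,0)}(A_2-\varphi)\ge0$. Hence, for $\mu\ge c+1$,
\[
E_{(\mu,0)}\bigl\{|A_2-\varphi|\,|\cosh Z_2-\cosh c|\bigr\}\le e^{1/2}\Phi(c-\mu)\le e^{1/2}\gamma(\mu-c).
\]
Suppose that $\varphi\ne A_2$ on a subset of $\{z_1>c\}$ of positive measure. Then the same is true on $\{c+\varepsilon<z_1<M\}$ for some $\varepsilon>0$ and $M<\infty$. For $\mu\ge M$, the left side is at least a fixed positive multiple of $\gamma(\mu-c-\varepsilon)$. This is a contradiction as $\mu\to\infty$. The sets $\{z_1<-c\}$ and $\{|z_2|>c\}$ are handled by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:imposs}]
Sufficiency in (a) follows from Theorem~\ref{thm:cal}.

\emph{Reduction of (a) and (b) to $\ell=2$.} If $\Sigma\ne I$, relabel the coordinates so that $\Sigma_{12}\ne0$. Write $Z=(Z',Z'')$ with $Z'=(Z_1,Z_2)$. There are a matrix $M$ and a centered normal vector $\xi$, independent of $Z'$ and with a law free of $\delta$, such that $Z''=MZ'+(\delta''-M\delta')+\xi$. Let $v=(1,\ldots,1)^\top$. Given a test $\varphi$, define
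\[
\varphi^{(n)}(z')=E\varphi(z',Mz'+nv+\xi).
\]
The power of $\varphi^{(n)}$ at $\delta'$ is $\beta_\varphi(\delta',M\delta'+nv)$. Along a subsequence, $\varphi^{(n)}$ converges weak* in $L^\infty(\R^2)$ to a test, and the power functions converge pointwise. The power of the joint significance test at $(\delta',M\delta'+nv)$ tends to that of its bivariate version at $\delta'$. So the limit inherits similarity, unbiasedness and domination from $\varphi$. An inequality between two tests is preserved by using a common subsequence. We may thus assume that $\ell=2$. Put $\rho=\Sigma_{12}$.

\emph{The case $\rho=0$.} Let $\varphi\le\varphi'$ be similar tests at levels $\alpha<\alpha'\le1$, each dominating the joint significance test at its level. We allow $\alpha'=1$ with $\varphi'\equiv1$. Consider the set where $\alpha<U_1<\alpha'$. By Lemma~\ref{lem:rigid}, almost everywhere on this set we have $\varphi=0$ if $U_2<\alpha$, and $\varphi\le\varphi'=0$ if $U_2>\alpha'$. Integrating over $z_2$ with Lemma~\ref{lem:basic}(b) gives $\alpha\le\alpha'-\alpha$. This proves (b). The choice $\alpha'=1$ shows that $\alpha\le1/2$ is necessary in (a).

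\emph{The case $\rho\ne0$.} Changing the sign of $Z_2$ if necessary, we assume that $\rho>0$. Suppose that $\varphi$ is unbiased and dominates $A_1A_2$. Write $k=k_{1,c}$. Identity \eqref{eq:identity} with $j=2$ and $\theta=1$, together with domination, gives for all $\mu\in\R$
\begin{equation}\label{eq:star}
E_{(\mu,0)}\{|A_2-\varphi|\,|k(Z_2)|\}\le E_{(\mu,0)}\{(1-A_1)e^{Z_2}\}=:r(\mu).
\end{equation}
Exchanging the coordinates gives
\begin{equation}\label{eq:star2}
E_{(0,\mu)}\{|A_1-\varphi|\,|k(Z_1)|\}\le r(\mu).
\end{equation}
Below, $C$ denotes positive constants depending only on $\rho$ and $c$. For $|\mu|\ge c$,
\[
r(\mu)=\int_{-c}^c\gamma(x-\mu)\,e^{\rho(x-\mu)+(1-\rho^2)/2}\,dx\le C\gamma(|\mu|-c)\,e^{-\rho\mu}.
\]
For large $\mu>0$, consider the rectangle
\[
B_\mu=[c-2/\mu,\ c-1/\mu]\times[-\rho\mu-1,\ -\rho\mu+1].
\]
It has area $2/\mu$, and on it $A_1=0$ and $A_2=1$. We show that \eqref{eq:star} forces $\varphi$ to be close to one there, while \eqref{eq:star2} forces it to be close to zero.

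On $B_\mu$ we have $\gamma(z_1-\mu)\ge\gamma(\mu-c)/C$ and $|z_2-\rho(z_1-\mu)|\le1+c$. So the density of $Z$ under $(\mu,0)$ is at least $\gamma(\mu-c)/C$. Also $|k(z_2)|\ge1$ for large $\mu$. By \eqref{eq:star},
\[
\int_{B_\mu}(1-\varphi)\,dz\le Ce^{-\rho\mu}.
\]
Under $(0,-\rho\mu)$, the density of $Z$ on $B_\mu$ is at least $1/C$. Also $|k(z_1)|\ge1/(C\mu)$, because the zero of $k$ at $c$ is simple. By \eqref{eq:star2} with $-\rho\mu$ in place of $\mu$,
\[
\int_{B_\mu}\varphi\,dz\le C\mu\,\gamma(\rho\mu-c)\,e^{\rho^2\mu}.
\]
Both bounds are $o(1/\mu)$, yet the two integrals sum to $2/\mu$. This contradiction completes the proof of (a).

\emph{Proof of (c).} Here $\ell$ is arbitrary. Suppose that $Q$ is exact and $Q\le C\pjs$ with $0<C<2$. Choose $t\in(1/2,1)$ with $\varepsilon=1-Ct>0$. The test $g(z)=\PP(Q>Ct\mid Z=z)$ is similar at level $\varepsilon$ and vanishes where $\pjs\le t$. Let $h=\prod_{j\ge3}\one\{U_j\le t\}$. Then $gh\one\{U_1\le t\}\le gh\one\{U_2>t\}$. Take expectations at $\delta=0$, applying Lemma~\ref{lem:basic}(b) to $z_2$ on the left and to $z_1$ on the right. This gives $\varepsilon t^{\ell-1}\le\varepsilon t^{\ell-2}(1-t)$, which contradicts $t>1/2$.
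\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:phat}]
Let $u\le v$ be the ordered values of $U_1,U_2$. The test \eqref{eq:stair} rejects at every level $a>v$, so $\hat p\le v=\pjs$. Thus $\{\hat p\le\alpha\}$ dominates the joint significance test.

If $v<\min(2u,1)$, the test also rejects at every level $a\in(v/2,u)$, because $u$ and $v$ then both lie in the second interval of \eqref{eq:stair}. In that case $\hat p\le3v/2-u$. It follows that $\hat p<\alpha$ in a neighborhood of $(u,v)=(0.6\alpha,\alpha)$. This neighborhood meets $\{u<\alpha<v\}$ in a set of positive measure, on which $A_1A_2=0$. By Lemma~\ref{lem:rigid}, the test $\{\hat p\le\alpha\}$ does not have level $\alpha$.
\end{proof}

\subsection{Correlated Estimators}

\begin{lemma}\label{lem:perturb}
For every Borel set $S\subset\R^\ell$ of positive measure, there is a Borel function $\psi$ with $|\psi|\le\one_S$ such that $E_\delta\psi=0$ on $H_0$ and $E_\delta\psi>0$ on $H_1$.
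\end{lemma}

\begin{proof}
We may assume that $S$ is bounded. By continuity of translation in $L^1$, the set
\[
T=\{z:\ z+h\Sigma\kappa\in S\text{ for all }\kappa\in\{-1,0,1\}^\ell\}
\]
has positive measure for small $h>0$. Let $p_0$ be the $\mathcal N(0,\Sigma)$ density, and put
\[
\psi(z)=\frac1{p_0(z)}\sum_{\kappa\in\{-1,0,1\}^\ell}(-2)^{\#\{j:\,\kappa_j=0\}}\,\one_T(z-h\Sigma\kappa).
\]
This function is bounded and vanishes outside $S$. A change of variables in each term gives
\[
E_\delta\psi=e^{-\delta^\top\Sigma^{-1}\delta/2}\prod_j\{2\cosh(h\delta_j)-2\}\int_Te^{\delta^\top\Sigma^{-1}z}\,dz .
\]
A small positive multiple of $\psi$ has the required properties.
\end{proof}

Let $\mathcal D$ be the countable set of dyadic intervals $[i2^{-n},(i+1)2^{-n})\subset[0,1)$. For $D\in\mathcal D$, let $G_D$ be the distribution function of the uniform law on $D$. A \emph{dyadic rule} is a family $q=(q_D)_{D\in\mathcal D}$ of nonnegative Borel functions on $\R^\ell$ that sum to one almost everywhere. It defines a randomized $p$-value: select $D$ with probability $q_D(Z)$ and report a uniform point of $D$. The distribution function of this $p$-value is
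\[
F_q(t,\delta)=\sum_DG_D(t)\,E_\delta q_D ,
\]
which is continuous in $t$.

\begin{lemma}\label{lem:random}
Some dyadic rule is exact, strictly unbiased and efficient.
\end{lemma}

\begin{proof}
\emph{Construction.} Let $\xi_k\sim\mathcal N(0,2^k\Sigma)$, $k\ge1$, be independent of each other and of $Z$. Set
\[
X^{(k)}=Z+\xi_k-\sum_{i\ge1}2^{-i}\xi_i .
\]
Computing covariances shows that the $X^{(k)}$ are independent, with $X^{(k)}\sim\mathcal N(\delta,2^k\Sigma)$. Let $K$ be the largest $k\ge2$ with $m(X^{(k)})>2^k$, or $K=2$ if there is none. The function $m$ is $1$-Lipschitz for the maximum norm, so
\begin{equation}\label{eq:tail}
\PP_\delta\{m(X^{(k)})>2^k\}\le2\ell\exp(-2^{k-3})\qquad\text{whenever }2^{k-1}\ge m(\delta).
\end{equation}
Thus $K$ is finite almost surely. Let $J$ be the index minimizing $|X^{(K)}_j|$.

The event $\{K=k,J=j\}$ depends only on $X^{(k)},X^{(k+1)},\ldots$. Put $s_k=1-2^{1-k}$. Conditionally on this event,
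\[
\bar X=s_k^{-1}\sum_{i<k}2^{-i}X^{(i)}\sim\mathcal N(\delta,\Sigma/s_k).
\]
Let $\Lambda$ be the diagonal matrix with $j$th entry $(1+1/k)/s_k$ and all other entries $(1+k)\ell/s_k$. Then $\Lambda-\Sigma/s_k$ is positive semidefinite, because
\[
x^\top\Sigma x\le\Bigl(\sum_i|x_i|\Bigr)^2\le(1+1/k)x_j^2+(1+k)\ell\sum_{i\ne j}x_i^2 .
\]
Add independent $\mathcal N(0,\Lambda-\Sigma/s_k)$ noise to $\bar X$ and multiply by $\Lambda^{-1/2}$. Conditionally on $(K,J)$, the result $Y$ has law $\mathcal N(\Lambda^{-1/2}\delta,I)$. Compute \eqref{eq:P} from $Y$, select the dyadic interval of length $2^{-K}$ that contains it, and let $Q$ be a uniform point of that interval. The conditional law of the interval given $Z$ does not depend on $\delta$, so this is a dyadic rule.

\emph{Exactness and strict unbiasedness.} Given $(K,J)$, the distribution function of $Q$ is the linear interpolant of that of the nim-sum at the multiples of $2^{-K}$. Moreover, $\Lambda^{-1/2}\delta\in H_0$ if and only if $\delta\in H_0$. Both properties now follow from Theorem~\ref{thm:main}.

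\emph{Efficiency.} Take a sequence with $R=m(\delta)\to\infty$. After passing to a subsequence and relabeling, we may assume that $|\delta_1|$ is the smallest absolute mean and that $|\delta_1|\to t\in[0,\infty]$. Put $k_R=2+\log_2R$. For each fixed $k$ we have $\PP_\delta\{m(X^{(k)})>2^k\}\to1$, so $K\to\infty$ in probability. Moreover, with probability tending to one,
\[
K\le k_R\qquad\text{and}\qquad\max_{k\le k_R}\|X^{(k)}-\delta\|_\infty\le R/4 .
\]
The first claim follows from \eqref{eq:tail}. The second fails with probability at most $2\ell k_Re^{-R/128}$.

On this event, every entry of $\Lambda$ is at most $2\ell(1+k_R)$. So the conditional means of $Y_2,\ldots,Y_\ell$ tend to infinity in absolute value. If $J=1$, the conditional mean of $Y_1$ is $\delta_1\{s_K/(1+1/K)\}^{1/2}$. If $J\ne1$, then $|\delta_1|\ge|\delta_J|-R/2\ge R/2$, so both $\delta_1$ and that mean tend to infinity in absolute value. In either case, the absolute conditional mean of $Y_1$ tends to $t$ in probability.

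By Theorem~\ref{thm:main}(c), $Q$ differs from the two-sided $p$-value of $Y_1$ by at most $2^{-K}$ plus the sum of the $p$-values of $Y_2,\ldots,Y_\ell$. This bound tends to zero in probability. Applying the estimate \eqref{eq:eff} conditionally on $(K,J)$ gives $\PP_\delta(Q\le\alpha)\to\pi_\alpha(t)$, where $\pi_\alpha(\infty)=1$.
\end{proof}

\begin{lemma}\label{lem:purify}
For every exact dyadic rule $q$, there is an exact nonrandomized $p$-value $\tilde P$ such that $\PP_\delta(\tilde P\le t)\ge F_q(t,\delta)$ for all $t$ and $\delta$.
\end{lemma}

\begin{proof}
We make the digits nonrandom one at a time. Specifically, we construct exact dyadic rules $q^0=q,q^1,\ldots$ and nested Borel partitions $\{S_B:B\in\mathcal D,\ |B|=2^{-n}\}$ of $\R^\ell$ such that, for each $n$,
\begin{enumerate}
\item[(i)] $F_{q^n}\ge F_q$;
\item[(ii)] $q^n_D=0$ whenever $|D|>2^{-n}$;
\item[(iii)] $\sum_{D\subset B}q^n_D=\one_{S_B}$ almost everywhere whenever $|B|=2^{-n}$.
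\end{enumerate}
These properties hold for $n=0$ with $S_{[0,1)}=\R^\ell$.

Given $q^{n-1}$, divide the weight of each interval of length $2^{1-n}$ equally between its two halves. The resulting rule $r$ has $F_r=F_{q^{n-1}}$. Let $\mathcal K$ be the set of exact dyadic rules $s$ such that
\[
F_s\ge F_r,\qquad E_0s_D=E_0r_D\ \text{ for all }D,\qquad\sum_{D\subset B}s_D=\one_{S_B}\ \text{ for all }|B|=2^{1-n}.
\]
This set contains $r$, and all its members satisfy (i) and (ii).

Give $\mathcal K$ the product of the weak* topologies of $L^\infty(\R^\ell)$. The masses $E_0s_D$ are fixed and summable. By the Cauchy--Schwarz inequality, the tails of the series $\sum_DE_\delta s_D$ are therefore small uniformly over $\mathcal K$, for each fixed $\delta$. Hence $F_s(t,\delta)$ and $\int_0^1F_s(t,\delta)\,dt$ converge along coordinatewise weak* convergent sequences in $\mathcal K$. The limit of such a sequence satisfies $\sum_{D\subset B}s_D\le\one_{S_B}$, and equality holds because the two sides have the same expectation at $\delta=0$. So $\mathcal K$ is closed in a compact metrizable product space.

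Fix $\delta^\circ\in H_1$, and let $q^n$ maximize $\int_0^1F_s(t,\delta^\circ)\,dt$ over $\mathcal K$. Let $|B|=2^{1-n}$, and let $D$ and $D'$ be dyadic intervals in the left and right halves of $B$, respectively. Suppose that $q^n_D\ge\varepsilon$ and $q^n_{D'}\ge\varepsilon$ on a set $S$ of positive measure, for some $\varepsilon>0$. Take $\psi$ from Lemma~\ref{lem:perturb}, add $\varepsilon\psi$ to $q^n_D$, and subtract it from $q^n_{D'}$. This changes the distribution function by
\[
\varepsilon\{G_D(t)-G_{D'}(t)\}E_\delta\psi .
\]
Since $G_D\ge G_{D'}$, with strict inequality on an interval, the new rule lies in $\mathcal K$ and has a strictly larger objective. This is a contradiction. There are only countably many pairs $(D,D')$, so at almost every $z\in S_B$ all the weight lies in a single half of $B$. This defines the next partition and proves (iii).

Let $\tilde P(z)$ be the limit of the left endpoints of the nested intervals $B$ with $z\in S_B$. For $t=i2^{-n}$, properties (ii) and (iii) give
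\[
\PP_\delta(\tilde P<t)\le F_{q^n}(t,\delta)\le\PP_\delta(\tilde P\le t).
\]
On $H_0$ the middle term equals $t$, so $\tilde P$ is uniform. For general $\delta$, (i) gives the required inequality at dyadic $t$, and continuity of $F_q$ extends it to all $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
For (a), apply Lemma~\ref{lem:purify} to the rule from Lemma~\ref{lem:random}. The resulting $p$-value is nonrandomized, exact and strictly unbiased. At each level its power lies between that of an efficient test and the bound \eqref{eq:envelope}, so it is efficient.

For (b), suppose that a level $\alpha$ test $\varphi$ is randomized. Then $\varepsilon\le\varphi\le1-\varepsilon$ on a set $S$ of positive measure, for some $\varepsilon>0$. With $\psi$ from Lemma~\ref{lem:perturb}, the test $\varphi+\varepsilon\psi$ has level $\alpha$ and strictly larger power throughout $H_1$. So $\varphi$ is not admissible.

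Now let $\varphi$ be the level $\alpha$ test from (a). If $\Sigma=I$ and $\alpha\le1/2$, use instead the test from Theorem~\ref{thm:cal} with $\alpha_0=\alpha$. The level $\alpha$ tests that dominate $\varphi$ form a nonempty weak* compact set. Average power under the prior $\delta\sim\mathcal N(0,I)$ is weak* continuous, so it has a maximizer on this set. The maximizer is admissible, because power functions are continuous and the prior has full support. It dominates $\varphi$, so it is strictly unbiased and, by \eqref{eq:envelope}, efficient. In the case $\Sigma=I$ and $\alpha\le1/2$, it also dominates the joint significance test.
\end{proof}

\end{document}
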